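\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inc}{\operatorname{inc}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\st}{\mathsf{t}}
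\newcommand{\bs}{\backslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a local-global principle]{A short proof of the
local-global principle for Galois, linear and twisted linear periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matringe, Offen and Yang determined when a cuspidal representation of an inner
form of $\GL_n$, with cuspidal Jacquet-Langlands transfer, has a non-zero
Galois, linear or twisted linear period. We give a shorter proof of their
theorem, in full generality. The local intertwining period is written as a zeta
integral on a Grassmannian, and its pole is found in polar coordinates. The
global identity comes from unfolding Arthur's truncated Eisenstein series. We
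need no classification of distinguished representations, no uniqueness or
functional equation for local periods, and no regularized periods. The proof also
shows that the hypothesis of local distinction is redundant for unitary
representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The non-vanishing of an automorphic period is often governed by an $L$-function
together with local conditions. The model for such statements is Waldspurger's
theorem on toric periods \cite{Wal}. On split general linear groups, integral
representations settle the case of Galois periods \cite{Fli,FZ} and that of
linear periods \cite{FJ}. On inner forms, relative trace formulas gave results
under local hypotheses (see for example \cite{FH,Xue}). The general case is a
theorem of Matringe, Offen and Yang \cite{MOY}, and our aim is to simplify its
proof.

Let $F$ be a number field with adele ring $\A$ and let $D$ be a central division
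$F$-algebra. We consider three families of pairs of $F$-groups.
\begin{itemize}
\item \emph{Galois:} $G=\GL_m(D\otimes_F E)$ and $H=\GL_m(D)$, for a quadratic
extension $E/F$.
\item \emph{Linear:} $G=\GL_{2m}(D)$ and $H=\GL_m(D)\times\GL_m(D)$. Here we put
$E=F\times F$.
\item \emph{Twisted linear:} $G=\GL_m(D)$, and $H$ is the centralizer of a
quadratic extension $E\subset M_m(D)$ of $F$.
\end{itemize}
Let $\eta$ be the character attached to $E/F$, which is trivial in the linear
case. Embed $\R_{>0}$ in $\A^\times$ diagonally at infinity. An irreducible
cuspidal representation $\pi$ of $G(\A)$ is \emph{distinguished} if $\R_{>0}$
acts trivially on it and the integral
\[
\CP_H(\phi)=\int_{\R_{>0}H(F)\bs H(\A)}\phi(h)\,dh,
\]
which converges by \cite{AGR}, is non-zero for some $\phi\in\pi$. It is
\emph{locally distinguished} if $\Hom_{H(F_v)}(\pi_v,\C)\neq0$ for all $v$.

\subsection{The main result}
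Suppose that the Jacquet-Langlands transfer $\Pi=\JL(\pi)$ is cuspidal, and put
\[
\CL(s,\pi)=\begin{cases}
L(2s,\Pi,\As^+)&\text{in the Galois case,}\\
L(s+\frac12,\Pi)\,L(s+\frac12,\Pi\otimes\eta)\,L(2s,\Pi,\wedge^2)&\text{otherwise.}
\end{cases}
\]
Each $\pi_v$ is induced from essentially square-integrable representations. Let
$\inc(\pi_v)$ count those that are not distinguished although their transfer has
a Galois, respectively linear, model (Definition \ref{def inc}). Following
\cite{MOY}, we call $\pi$ \emph{compatible} if $\inc(\pi_v)=0$ for all $v$.

\begin{theorem}\label{thm main}
Let $\pi$ be an irreducible cuspidal representation of $G(\A)$ with $\JL(\pi)$
cuspidal. The following are equivalent.
\begin{enumerate}
\item $\pi$ is distinguished.
\item $\pi$ is locally distinguished and compatible, and $\CL(s,\pi)$ has a pole
at $s=0$.
\item $\pi$ is unitary and compatible, and $\CL(s,\pi)$ has a pole at $s=0$.
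\end{enumerate}
In this case the pole is simple.
\end{theorem}

The equivalence of (1) and (2) is the local-global principle
\cite[Theorem 9.1]{MOY}. Together with the next corollary, Theorem
\ref{thm main} also gives its case by case forms \cite[Theorems 1.1--1.4]{MOY},
and the direct implication of the Guo-Jacquet conjecture \cite{Guo} that is
deduced there.

\begin{corollary}\label{cor main}
Let $\pi$ be as above and unitary, and let $\Pi=\JL(\pi)$.
\begin{enumerate}
\item In the Galois case, $\pi$ is distinguished if and only if it is compatible
and $L(s,\Pi,\As^+)$ has a pole at $s=1$.
\item In the other two cases, $\pi$ is distinguished if and only if it is
compatible, $L(s,\Pi,\wedge^2)$ has a pole at $s=1$ and
$L(\frac12,\Pi)L(\frac12,\Pi\otimes\eta)\ne0$.
\item In the Galois (resp.\ linear) case, $\pi$ is distinguished if and only if
it is compatible and $\Pi$ has a non-zero Galois (resp.\ linear) period.
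Compatibility is automatic if $D$ has odd degree.
\item In the twisted linear case, if $\pi$ is distinguished then $\Pi$ and
$\Pi\otimes\eta$ have non-zero linear periods.
\end{enumerate}
\end{corollary}

\subsection{The method of proof and the main local result}
We keep the plan of \cite{MOY}. One doubles the rank and considers the open
intertwining period $J(s)$ on $\pi[s]\times\pi[-s]$. It has a pole at $s=0$
exactly when $\pi$ is distinguished, and it is an Euler product of local periods
$J_{\pi_v}(s)$. Writing $\Ord$ for the order of the pole at $s=0$, our main local
result (Theorem \ref{thm local}) is
\[
\Ord J_{\pi_v}(s)=\Ord\CL(s,\pi_v)-\inc(\pi_v).
\]
It refines \cite[Theorem 6.10]{MOY}, where $\pi_v$ is assumed to be
distinguished. The proof differs from the original one in three places.

The first is the square-integrable case. In \cite{MOY} it rests on local
multiplicity one, geometric lemmas, an explicit functional equation obtained by
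globalization, a second doubling, and a computation on $\GL_4(\R)$. We write the
period as the integral over a Grassmannian of a matrix coefficient, evaluated at
a matrix $y$. Away from $y=0$ the integral converges for $\Re s>-\frac12$, by
comparison with the spherical case. Near $y=0$ it is essentially a geometric
series, whose residue is the integral of a matrix coefficient over $H$. The model
for this is Ol'shanskii's computation of residues of intertwining operators
\cite{Ols}. Expressing open periods through powers of a polynomial goes back to
\cite{BrD}; see also \cite{CM}.

The second is that we define the local period for all generic data, including
those in dimensions where there is no subgroup $H$. The familiar integration in
stages of \cite{JLR,MOY} then splits off one square-integrable factor at a time,
so distinguished standard modules need not be classified. The same formula gives
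the spherical estimate just mentioned, and the unramified computation of
\cite{JLR,SX}.

The third is global. In place of relative truncation, regularized periods and
pseudo-Eisenstein series, we unfold Arthur's truncated Eisenstein series
directly, in the manner of \cite{JLai,JR}.

We quote standard facts on the Jacquet-Langlands correspondence, $L$-functions,
intertwining operators and Eisenstein series. We also quote results of
\cite{BP,BPW,Xue} on the transfer of distinguished square-integrable
representations, and a sign computed in \cite{KS}. All of these are used in
\cite{MOY} as well. Our additional inputs are the asymptotics of matrix
coefficients and a theorem of C.~Zhang \cite{Zha}, which serves only to show that
one residue is non-zero. No result of \cite{MOY} is used.

\section{Notation and preliminaries}

\subsection{Conventions}
The field $F$ is a number field or a local field of characteristic zero. On a
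general linear group over a division algebra, $\nu$ is the absolute value of the
reduced norm, $\pi[s]=\nu^s\otimes\pi$, and $\times$ is normalized parabolic
induction. The modulus character of a group $Q$ is $\delta_Q$, and
$|h|_{\mathfrak a}$ is the module of multiplication by $h$ on a semisimple algebra
$\mathfrak a$. Identities between integrals hold for suitable Haar measures. For
unramified data, these are the measures that give volume one to integral points.

Archimedean representations are Casselman-Wallach representations, their tensor
products are completed, and linear forms are continuous. We write $\Ord$ for the
order of the pole at $s=0$, which is negative at a zero. For a family of linear
forms on induced representations, it is the maximum of the orders over all
holomorphic sections. Flat $K$-finite sections suffice, because Laurent
coefficients are continuous.

\subsection{The symmetric pairs}
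Let $E$ be a quadratic \'etale $F$-algebra. We use pairs of algebras
$\D\subset\CC$ of two types.
\begin{itemize}
\item[(L)] $\D$ is central simple over $F$ and $\CC=\D\otimes_FE$. Put $F'=F$
and $\vartheta=1$.
\item[(G)] $\CC$ is central simple over $F$, contains $E$ and is free over it,
and $\D$ is the centralizer of $E$. Put $F'=E$ and let $\vartheta$ be the
non-trivial automorphism of $E/F$.
\end{itemize}
In both types $\CC$ is semisimple and $\CC=\D\oplus\D j$, where $j$ is a unit
that normalizes $\D$, induces $\vartheta$ on its center $F'$, and has
$j^2\in\D$. Modules are finitely generated right modules, and $\sj$ is the map
$w\mapsto wj$. A $\CC$-module is \emph{balanced} if it is free over $E$. It is
then determined by its dimension. A balanced module $W$ gives a symmetric pair
\[
G=\GL_\D(W)\supset H=\GL_\CC(W),\qquad\theta(g)=\sj g\sj^{-1}.
\]
Type (L) gives the linear pairs if $E$ is split and the twisted linear pairs if
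$E$ is a field. The Galois pairs are of type (G), with $\D=D\otimes E$ and
$\CC=D\otimes\End_F(E)$.

By Morita equivalence, that is, by passing to $(e\D e,e\CC e,We)$ for an
idempotent $e\in\D$, we may assume that $\D$ is a division algebra, of degree $d$
over $F'$. The one exception is type (G) with $E$ split, where $\D$ becomes a
product of two division algebras. This \emph{group case} occurs at the split
places of a Galois pair. We exclude it from the local statements until
\S\ref{ss group}.

\subsection{Doubling}\label{ss doubling}
Let $W$ be any $\D$-module of dimension $k$. No $\CC$-structure on $W$ is
assumed. Put $n=kd$, $\fg=\End_\D(W)$, $G=\fg^\times$ and
\[
V=W\otimes_\D\CC=W\oplus Wj,\qquad G'=\GL_\D(V),\qquad H'=\GL_\CC(V).
\]
Let $P=MU$ be the stabilizer of $W$ in $G'$, where $M$ also stabilizes $Wj$. An
element $p\in P$ acts on $W$ by some $a_1\in G$, and on $V/W$ by
$wj\mapsto(a_2w)j$ for some $a_2\in G$. In these coordinates $M=G\times G$ and
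$\delta_P(p)=\nu(a_1a_2^{-1})^n$, and $P\cap H'$ is the diagonal copy of $G$. The
map $g\mapsto X=g^{-1}W$ identifies $P\bs G'$ with the Grassmannian of
$k$-dimensional subspaces of $V$.

Define $y:G'\to\fg$ by $g\sj g^{-1}w\equiv(y(g)w)j \bmod W$ for $w\in W$. Then
\begin{equation}\label{eq y}
y(1)=1,\qquad y(pgh)=a_2\,y(g)\,a_1^{-1}\quad(p\in P,\ h\in H'),
\end{equation}
and the kernel of $y(g)$ is $g(X\cap Xj)$. Hence $y(g)$ is invertible if and only
if $V=X\otimes_\D\CC$, that is, if and only if $g\in PH'$. In particular $PH'$ is
Zariski open and dense. Also, $y(g)=0$ if and only if $X$ is a $\CC$-submodule.

Let $X$ be such a submodule, and $X'$ a complementary one. Write
$\fu=\Hom_\D(X,X')=\fu^+\oplus\fu^-$, where the elements of $\fu^+$ commute with
$\sj$ and those of $\fu^-$ anticommute with it. If $X$ is balanced, put $c_X=0$.
Otherwise $\CC=\D\times\D$, and the two components of $X$ have dimensions
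$p\neq q$, while those of $X'$ have dimensions $q,p$. In that case put
$c_X=d(p-q)^2/2k>0$. We always have
\begin{equation}\label{eq dim}
\dim_F\fu^\pm=\Big(\frac12\mp\frac{c_X}n\Big)\dim_F\fg .
\end{equation}
In type (L) this is a direct count once scalars are extended to split $E$. In
type (G), a non-zero element of $E$ of trace zero exchanges $\fu^+$ and $\fu^-$.

\begin{lemma}\label{lem chart}
There is $g_0\in G'$ with $g_0X=W$ such that, in the chart
$x\mapsto Pg_0(1+x)$ $(x\in\fu)$, the function $y(g_0(1+x))$ depends only on the
component $x^-\in\fu^-$, and maps $\fu^-$ linearly and bijectively onto the
subalgebra $\fh_X=g_0\End_\CC(X)g_0^{-1}$ of $\fg$. If $X$ is balanced, then
$|h|_{\fh_X}=\nu(h)^{n/2}$.
\end{lemma}

\begin{proof}
Take any $g_0$ with $g_0X=W$. Since $(1+x)\sj(1-x)=\sj+2x^-\sj$, we have
$y(g_0(1+x))=\lambda(x^-)$ for an $F$-linear map $\lambda$ that preserves rank.
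Moreover $\lambda(x^-b)=\lambda(x^-)g_0bg_0^{-1}$ for $b\in\End_\CC(X)$. As $PH'$
is dense, some $\tau\in\fu^-$ is invertible, and then $\fu^-=\tau\End_\CC(X)$.
Now multiply $g_0$ on the left by $(1,\lambda(\tau)^{-1})\in M$. If $X$ is
balanced then $X'\simeq X$, so $\fg\simeq\fu^+\oplus\fu^-$ is free of rank two
over $\fh_X$. This gives the last claim, as $|h|_\fg=\nu(h)^n$.
\end{proof}

\subsection{Representations and intertwining operators}\label{ss reps}
Let $F$ be local. Square-integrable representations are irreducible and unitary.
Let $\CR$ be the class of products
\begin{equation}\label{eq product}
\pi=\delta_1[r_1]\times\dots\times\delta_l[r_l],\qquad
\delta_i\text{ square-integrable},\quad -\tfrac12<r_i<\tfrac12 .
\end{equation}
These are irreducible and determine their factors up to order \cite{Tad,BR}. We
write $\Pi=\JL(\pi)$ for the product of the $\JL(\delta_i)[r_i]$, a
representation of $\GL_n(F')$, and similarly $\Pi_i=\JL(\pi_i)$. If $\pi$ is a
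unitary cuspidal automorphic representation with cuspidal transfer, then
$\pi_v\in\CR$ and $\JL(\pi)_v=\JL(\pi_v)$ for all $v$. Multiplicity one and
strong multiplicity one hold for cuspidal representations of inner forms. For
these global facts see \cite{Bad} and \cite[\S18]{BR}.

Suppose that $F$ is $p$-adic, $\delta$ is a square-integrable representation of
$\GL_k(\D)$, and $0<r<k$. The description of $\delta$ by a segment \cite{Tad}
shows that its unnormalized Jacquet module of type $(r,k-r)$ is zero or
irreducible, and that $z=\diag(tI_r,I_{k-r})$, $t\in F^\times$, acts on it by a
scalar of absolute value
\begin{equation}\label{eq exponent}
\nu(z)^{e+d(k-r)/2}\qquad\text{with } e\geq\tfrac12 .
\end{equation}

\begin{lemma}\label{lem operator}
Let $\pi_1,\pi_2\in\CR$ and let $A(s)$ be the standard intertwining operator on
$\pi_1[s]\times\pi_2[-s]$. Then $L(2s,\Pi_1\times\Pi_2^\vee)^{-1}A(s)$ is
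holomorphic and bijective at $s=0$.
\end{lemma}

\begin{proof}
We recall the argument of \cite[I.2]{MW89}. Both the operator and the $L$-factor
are multiplicative, so let $\pi_i=\delta_i[r_i]$. The $L$-factor of a pair of
square-integrable representations has no pole with positive real part. Hence,
near $s=0$, our operator differs by a holomorphic unit from the normalized
operator of \cite[Ch.~2, Lemma 2.1]{AC}. If $r_1\ge r_2$, the latter is
holomorphic and non-zero at $0$, by unitarity or by convergence of the integral.
It is then bijective by irreducibility. If $r_1<r_2$, it is the inverse of such
an operator.
\end{proof}

\subsection{Distinction and compatibility}
Let $F$ be local. A representation of $\GL_\D(W)$ is \emph{distinguished} if the
$\D$-structure of $W$ extends to a balanced $\CC$-structure and the
representation has a non-zero $\GL_\CC(W)$-invariant linear form. All such
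extensions are conjugate. A representation of $\GL_n(F')$ is
\emph{split-distinguished} if it has a non-zero linear form invariant under
$\GL_{n/2}(F)\times\GL_{n/2}(F)$ in type (L), where $n$ must be even, or under
$\GL_n(F)$ in type (G). In each case $F^\times$ must act trivially.

\begin{definition}\label{def inc}
For $\pi$ as in \eqref{eq product}, $\inc(\pi)$ is the number of indices $i$ such
that $\JL(\delta_i[r_i])$ is split-distinguished and $\delta_i[r_i]$ is not
distinguished. In the group case $\inc(\pi)=0$.
\end{definition}

\section{Local factors and global $L$-functions}\label{sec L}

Let $L^+(s,\Pi)$ and $L^-(s,\Pi)$ be the exterior and symmetric square
$L$-functions in type (L), and the Asai $L$-functions attached to $\As^+$ and
$\As^-$ in type (G). Local factors are defined by Langlands parameters, and agree
with those of Shahidi \cite{Hen}. Global $L$-functions are complete. We have
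$L^+(s,\Pi)L^-(s,\Pi)=L(s,\Pi\times\Pi^\vartheta)$. Define $\CL(s,\pi)$, locally
and globally, by the formula in the introduction, and put
\[
\CL_*(s,\pi)=L^-(2s+1,\Pi).
\]

\subsection{The local factors}
Decomposing parameters gives
\begin{equation}\label{eq mult}
\begin{aligned}
\CL(s,\pi_1\times\pi_2)&=\CL(s,\pi_1)\,\CL(s,\pi_2)\,L(2s,\Pi_2\times\Pi_1^\vartheta),\\
\CL_*(s,\pi_1\times\pi_2)&=\CL_*(s,\pi_1)\,\CL_*(s,\pi_2)\,L(2s+1,\Pi_2\times\Pi_1^\vartheta).
\end{aligned}
\end{equation}
Let $\Delta,\Delta'$ be square-integrable representations of general linear
groups over $F'$. Local factors have no zeros. The factors $L(s,\Delta)$ and
$L(s,\Delta\times\Delta')$ have no pole in $\Re s>0$, and the poles of
$L(s,\Delta\times\Delta^\vartheta)$ in $\Re s>-1$ are simple and purely imaginary
\cite[\S8]{JPSS}. Furthermore, $L^+(s,\Delta)$ has a pole at $0$ if and only if
$\Delta$ is split-distinguished (\cite[Corollary 1.5]{AKT}, \cite[\S6]{Mat}).

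These references concern $p$-adic fields. Over archimedean fields the statements
are read off from the gamma factors. Indeed, $L^+(s,\Delta)$ is either $1$ (type
(L), $n=1$) or the $L$-factor of the restriction to $\R^\times$ of the central
character. In the second case $\Delta$ is split-distinguished exactly when this
restriction is trivial; on $\GL_2(\R)$ the invariant form is integration in the
Kirillov model.

It follows that $\Ord\CL_*(s,\pi)=0$ for $\pi\in\CR$, and that for a single
factor $\delta[r]$ of \eqref{eq product},
\begin{equation}\label{eq L discrete}
\Ord\CL(s,\delta[r])=\begin{cases}1&\text{if $\JL(\delta[r])$ is split-distinguished,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The global functions}
\begin{lemma}\label{lem global L}
Let $\pi$ be as in Theorem \ref{thm main} and unitary. Then
$\Ord\CL(s,\pi)\leq1$ and $\Ord\CL_*(s,\pi)\geq0$. If $\Ord\CL(s,\pi)=1$, then
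$\Ord\CL_*(s,\pi)=0$ and $\Pi^\vartheta\simeq\Pi^\vee$.
\end{lemma}

\begin{proof}
The functions $L^\pm(s,\Pi)$ are meromorphic and have the same order at $0$ as at
$1$ \cite[Theorem 7.7]{Sha90}. They do not vanish at $1$
\cite[Theorem 5.1]{Sha81}. Their product has at most a simple pole at $1$, and
has one only if $\Pi^\vartheta\simeq\Pi^\vee$ \cite{JS}. In type (L) we have
$n\geq2$, so the standard $L$-functions are entire \cite{GJ}.
\end{proof}

\section{Distinguished square-integrable representations}

In this section $F$ is local and $\delta$ is a square-integrable representation
of $G=\GL_k(\D)$. The first lemma is known (\cite{Mat} for $\D=F$, \cite{ALMSY}
in general). We include a short proof, which is a local version of the Fourier
expansions in \cite{FJ}.

\begin{lemma}\label{lem Fourier}
Let $F$ be $p$-adic and $\D$ central over $F$. Let $k=p+q$ with $p\geq q\geq1$,
and let $\chi=\nu^a\otimes\nu^b$ be a character of $L=\GL_p(\D)\times\GL_q(\D)$,
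with $a,b$ real and $a\leq0$. If $p>q$, then $\Hom_L(\delta,\chi)=0$. If $p=q$,
then $\Hom_L(\delta,\C)$ is isomorphic to the space of Shalika functionals on
$\delta$.
\end{lemma}

\begin{proof}
Write $L=\GL(A)\times\GL(B)$ and $N=1+\Hom(B,A)$. The characters of $N$ are
$\psi_\xi(1+x)=\psi(\operatorname{tr}\xi x)$ with $\xi\in\Hom(A,B)$, and their
$L$-orbits are indexed by the rank of $\xi$. So $\delta|_L$ has a finite
filtration whose graded pieces are compactly induced from the twisted Jacquet
modules $\delta_{N,\psi_\xi}$, viewed as representations of the stabilizers
$L_\xi$ \cite{BZ}. Let $U_\xi$ be the unipotent radical of $L_\xi$. By Frobenius
reciprocity and exactness of $U_\xi$-coinvariants, the groups
$\Ext_L^i(\cdot,\chi)$ of such a piece are
\begin{equation}\label{eq Ext}
\Ext^i_{L_\xi/U_\xi}\big((\delta_{N,\psi_\xi})_{U_\xi},\ \chi\delta_{L_\xi}\big).
\end{equation}

Suppose that $A_0=\ker\xi$ has dimension $r>0$, and note that $r\geq p-q$. The
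character $\psi_\xi$ is trivial on $1+\Hom(B,A_0)$, and $U_\xi$ contains
$1+\Hom(A/A_0,A_0)$. Hence the first argument of \eqref{eq Ext} is a quotient of
the Jacquet module of $\delta$ for the stabilizer of $A_0$. Let $z\in\GL(A)$ act
by a scalar on $A_0$ and trivially on a complement. It is central in
$L_\xi/U_\xi$, and it acts on the second argument by $\nu(z)^{a+d(p-r)}$. By
\eqref{eq exponent}, the exponents of $z$ on the two arguments differ by
\[
e-a+\tfrac d2(r-p+q)>0 .
\]
So \eqref{eq Ext} vanishes for all $i$. Only an injective $\xi$ remains. It
exists only if $p=q$, and then $L_\xi N$ is the Shalika subgroup.
\end{proof}

\begin{proposition}\label{prop transfer}
If $\delta$ is distinguished, then $\JL(\delta)$ is split-distinguished. The
converse holds for the linear and Galois pairs attached to a central division
$F$-algebra of odd degree.
\end{proposition}

\begin{proof}
Let $F$ be archimedean. If $\delta$ is distinguished, then $F=\R$ and the central
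character is trivial on $\R^\times$, which suffices by \S\ref{sec L}. In the
converse statement the division algebra is $F$, and there is nothing to prove.

Let $F$ be $p$-adic. For a Galois pair $(G,H)$, a square-integrable
representation is $H$-distinguished if and only if its transfer is
$\GL_n(F)$-distinguished \cite[Theorem 1]{BP}. For a twisted linear pair,
distinction forces the parameter to be symplectic \cite[Theorem 1.1]{Xue}, so
$L^+(s,\JL(\delta))$ has a pole at $0$. In the linear case, either hypothesis
makes $k$ even. Then $\delta$ has a non-zero Shalika functional if and only if
$\JL(\delta)$ has one \cite[Theorem 6.1]{BPW}, and Lemma \ref{lem Fourier}
applies to both.
\end{proof}

Let $\Xi$ be the Harish-Chandra function of $G$. For a representation $\pi$, let
$\ell$ be the canonical pairing on $\pi\otimes\pi^\vee$, and write $\pi(g)u$ for
$(\pi(g)\otimes1)u$.

\begin{lemma}\label{lem decay}
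Let $C\subset\fg\setminus\{0\}$ be compact and $\sigma<\frac12$. Then
\[
|\ell(\delta(g)u)|\ll\Xi(g)\,\nu(g)^\sigma,\qquad g\in C\cap G,\quad
u\in\delta\otimes\delta^\vee,
\]
where the implied constant is a continuous seminorm of $u$.
\end{lemma}

\begin{proof}
Fix $t\in F^\times$ with $|t|<1$. By the Cartan decomposition, we may take $g$ in
the monoid generated by the elements $z_r=\diag(tI_r,I_{k-r})$, $0<r<k$. There
$\Xi\gg\delta_0^{1/2}$, where $\delta_0$ is the modulus of the minimal parabolic
subgroup.

Let $F$ be $p$-adic, and let $\varepsilon$ be the projector attached to a small
congruence subgroup. The map $g\mapsto\varepsilon\delta(g)\varepsilon$ is
multiplicative on our monoid, and the non-zero eigenvalues of
$\varepsilon\delta(z_r)\varepsilon$ are eigenvalues of $z_r$ on the Jacquet
module \cite[\S4.1]{Cas}. By \eqref{eq exponent}, this operator has spectral
radius at most $\delta_0(z_r)^{1/2}\nu(z_r)^{1/2}$, which gives the bound.

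If $F$ is archimedean, the monoid is trivial unless $G=\GL_2(\R)$. The Kirillov
functions of a discrete series are $O(\min(|a|,|a|^{-2}))$, and the pairing is
integration over $\R^\times$. So the coefficients at $\diag(a,1)$ are $O(|a|)$,
as required.
\end{proof}

\section{Local intertwining periods: first properties}

Let $F$ be local, and use the notation of \S\ref{ss doubling}. For a
representation $\pi\in\CR$ of $G$, let
$I(\pi,s)=\Ind_P^{G'}(\pi[s]\otimes\pi^\vee[-s])$. The open intertwining period
is the $H'$-invariant linear form
\[
J_\pi(\varphi,s)=\int_{G\bs H'}\ell(\varphi(h))\,dh,\qquad\varphi\in I(\pi,s).
\]
Our starting point is the formula
\begin{equation}\label{eq zeta}
J_\pi(\varphi,s)=\int_{P\bs G'}\ell\big(\pi(y(g))\varphi(g)\big)\,\nu(y(g))^{s-n/2}\,dg .
\end{equation}
Indeed, by \eqref{eq y} the integrand transforms under $P$ by $\delta_P$ and
equals $\ell(\varphi(h))$ on $H'$, and $PH'$ has full measure. The integral may
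be taken over a maximal compact subgroup, where $y$ is bounded. Since $\pi$ has
moderate growth, it converges absolutely for large $\Re s$. On sections supported
in $PH'$, the form $J_\pi(s)$ is entire and non-zero at every $s$. Clearly
$J_{\pi[r]}(s)=J_\pi(s+r)$.

\subsection{Integration in stages}
Let $W=W_1\oplus W_2$ and $\pi=\pi_1\times\pi_2$, induced from the stabilizer $Q$
of $W_1$ in $G$. We index by $i$ the objects attached to $W_i$. Then $I(\pi,s)$
is induced from
$\pi_1[s]\otimes\pi_2[s]\otimes\pi_1^\vee[-s]\otimes\pi_2^\vee[-s]$, along the
parabolic subgroup $R$ attached to the ordered decomposition
$(W_1,W_2,W_1j,W_2j)$ of $V$. Let
\[
A(s)\varphi(g)=\int_{\Hom_\D(W_2,W_1j)}\varphi((1+x)g)\,dx
\]
be the standard operator that exchanges the two middle terms. Its target is
induced from $I(\pi_1,s)\otimes I(\pi_2,s)$, along the stabilizer $R'$ of $V_1$.
The identification of $\End_\D(W_1)$ with $\End_\D(W_1j)$ is $\vartheta$-linear.
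So the factor that Lemma \ref{lem operator} attaches to $A(s)$ is
$L(2s,\Pi_2\times\Pi_1^\vartheta)$. Put $Q'=R'\cap H'$, a parabolic subgroup of
$H'$.

\begin{proposition}\label{prop stages}
For large $\Re s$,
\begin{equation}\label{eq stages}
J_\pi(\varphi,s)=\int_{Q'\bs H'}\big(J_{\pi_1}(s)\otimes J_{\pi_2}(s)\big)\big(A(s)\varphi(h)\big)\,dh .
\end{equation}
\end{proposition}

\begin{proof}
The pairing $\ell$ is the integral of $\ell_1\otimes\ell_2$ over $Q\bs G$. Hence
$J_\pi(\varphi,s)$ is the integral of $(\ell_1\otimes\ell_2)(\varphi(h))$ over
$Q\bs H'$. This converges absolutely for large $\Re s$, for the same reason as
\eqref{eq zeta}. We have $Q=(G_1\times G_2)N$ and $Q'=(H_1'\times H_2')N'$, where
\[
N=1+\Hom_\D(W_2,W_1),\qquad N'=1+\Hom_\CC(V_2,V_1).
\]
The quotient $N\bs N'$ is $\Hom_\D(W_2,W_1j)$. The $\CC$-linear extension of an
element $x$ of this space is $x+x'$ with $x':W_2j\to W_1$. Now
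$1+x+x'=(1+x')(1+x)$, and $1+x'$ lies in the unipotent radical of $R$. So the
integral over $N\bs N'$ is $A(s)$.

On $H_1'\times H_2'$, both $\delta_{Q'}$ and $\delta_{R'}^{1/2}$ equal
$\nu(h_1)^{n_2}\nu(h_2)^{-n_1}$. Hence the next integral, over
$(G_1\times G_2)\bs(H_1'\times H_2')$, is $J_{\pi_1}(s)\otimes J_{\pi_2}(s)$. The
integral over $Q'\bs H'$ remains.
\end{proof}

\subsection{The spherical case}
Let $\pi_0=1\times\dots\times1$ be induced from the trivial character of the
minimal parabolic subgroup of $G$. Sections of $I(\pi_0,s)$ are scalar functions
on $G'$. For a positive flat section $\varphi$, we have
$\ell(\pi_0(y)\varphi(g))\asymp\Xi(y)$ for $y\in G$, uniformly for $g$ and real
$s$ in compact sets.

We call the data \emph{unramified} if $F$ is $p$-adic, $E/F$ is split or
unramified, $\D=F'$, $\CC$ is $E$ or $M_2(F)$, and
$\mathcal O_{F'}\oplus\mathcal O_{F'}j$ is a maximal order of $\CC$. Spherical
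then means fixed by the stabilizer of the corresponding lattice in $V=\CC^k$.

\begin{proposition}\label{prop spherical}
\begin{enumerate}
\item For $\pi_0$ and a positive flat section, the integral \eqref{eq zeta}
converges for $s>0$. It is $O(s^{-N})$ as $s\to0^+$, for some $N$.
\item If the data and $\pi$ are unramified, and $\varphi$ is the spherical
section with $\ell(\varphi(1))=1$, then
$J_\pi(\varphi,s)=\CL(s,\pi)/\CL_*(s,\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) all integrands are positive, so \eqref{eq stages} holds for every real
$s$. By the Gindikin-Karpelevich formula, $A(s)\varphi$ converges for $s>0$, and
near $0$ it is bounded by a power of $1/s$ times a positive flat section. In (2),
the same formula says that $A(s)$ acts on spherical sections by
$L(2s,\Pi_2\times\Pi_1^\vartheta)/L(2s+1,\Pi_2\times\Pi_1^\vartheta)$. By
induction, \eqref{eq mult} and a shift of $s$, both claims reduce to $k=1$ and
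$\pi=1$.

Then $G=\D^\times$, $V=\CC$ and $H'=\CC^\times$. Let $\Phi\geq0$ be a Schwartz
function on $\CC$ with $\Phi(0)>0$. The section
\[
\varphi_s(g)=\nu(g)^{-s-d/2}\int_{\D^\times}\Phi(g^{-1}t)\,\nu(t)^{2s+d}\,d^\times t
\]
is positive and continuous for $s\geq0$, hence comparable with a positive flat
section. Since $\nu(h)^d=|h|_\CC$, combining the two integrations gives
\[
J_1(\varphi_s,s)=\int_{\CC^\times}\Phi(h)\,|h|_\CC^{1/2+s/d}\,d^\times h .
\]
As $\dim_\D\CC=2$, the algebra $\CC$ is a division algebra, a product of two, or
the algebra of $2\times2$ matrices over one. Its zeta integral converges when the
exponent exceeds $\frac12$, and has at most a simple pole at $\frac12$ \cite{GJ}.
This proves (1).

For (2), let $\Phi$ be the characteristic function of the maximal order. Then
$\varphi_s(1)=\zeta_{F'}(2s+1)$. The zeta integral is $\zeta_E(s+\frac12)$ in
type (L) and $\zeta_F(2s)\zeta_F(2s+1)$ in type (G). In both types the quotient
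is $\CL(s,1)/\CL_*(s,1)$.
\end{proof}

\section{Poles of local intertwining periods}

This section proves the main local result.

\begin{theorem}\label{thm local}
For $\pi\in\CR$, the form $J_\pi(s)$ continues meromorphically to an open
half-plane containing $0$, and
\[
\Ord J_\pi(s)=\Ord\CL(s,\pi)-\inc(\pi).
\]
\end{theorem}

\subsection{The square-integrable case}
We use the following theorem of C.~Zhang \cite[Theorem 1.4 and \S3.2]{Zha}. Let
$(G,H)$ be one of our pairs over a $p$-adic field, and let $\varsigma$ be a
logarithmic norm on $G/F^\times$. Suppose that
\begin{equation}\label{eq Zhang}
\int_{H/F^\times}\Xi(h)(1+\varsigma(h))^{-N}\,dh<\infty\quad\text{for some }N.
\end{equation}
Then every $H$-invariant linear form on a square-integrable representation
$\delta$ of $G/F^\times$ is
$v\mapsto\int_{H/F^\times}\langle\delta(h)v,v'\rangle\,dh$ for some
$v'\in\delta^\vee$.

\begin{proposition}\label{prop discrete}
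Let $\delta$ be square-integrable. Then $J_\delta(s)$ continues meromorphically
to $\Re s>-\frac12$. Its only possible real pole there is a simple pole at $0$,
and this pole occurs if and only if $\delta$ is distinguished.
\end{proposition}

\begin{proof}
If $\varphi$ is supported in $\{y\neq0\}$, then \eqref{eq zeta} converges for
$\Re s>-\frac12$, by Lemma \ref{lem decay} and Proposition
\ref{prop spherical}(1). Using a partition of unity on the compact space
$P\bs G'$, we may therefore assume that $\varphi$ has compact support in the
chart of Lemma \ref{lem chart} around a submodule $X$. Write $c=c_X$, $\fh=\fh_X$
and $H_X=\fh^\times$. Integrating over $\fu^+$ first, we get
\[
J_\delta(\varphi,s)=\int_{\fh}\ell\big(\delta(h)\Phi_s(h)\big)\,\nu(h)^{s-n/2}\,dh .
\]
Here $dh$ is the additive measure, and
$\Phi_s\in C_c^\infty(\fh,\delta\otimes\delta^\vee)$ is holomorphic in $s$. The
vector $\Phi_s(0)$ can be prescribed by the choice of $\varphi$.

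\emph{Polar coordinates.} Fix $t\in F^\times$ with $|t|<1$, real and positive if
$F$ is archimedean. Let $\mathcal B$ be a lattice, or a ball around $0$, in
$\fh$, and put $\Omega=H_X\cap(\mathcal B\setminus t\mathcal B)$. Restricting the
integral in Proposition \ref{prop spherical}(1) to a compact part of the chart
gives
\begin{equation}\label{eq shell}
\int_\Omega\Xi(h)\,\nu(h)^{s-n/2}\,dh\ll s^{-N},\qquad0<s\leq1 .
\end{equation}
By Lemma \ref{lem decay}, the integral
\[
B_s(u)=\int_\Omega\ell(\delta(h)u)\,\nu(h)^{s-n/2}\,dh
\]
therefore converges absolutely for $\Re s>-\frac12$. Let $\omega$ be the central
character of $\delta$. By \eqref{eq dim}, multiplication by $t$ scales $dh$ by
$\nu(t)^{n/2+c}$. Hence
\[
J_\delta(\varphi,s)=\sum_{i\gg-\infty}\big(\omega(t)\nu(t)^{s+c}\big)^i
\int_\Omega\ell\big(\delta(h)\Phi_s(t^ih)\big)\,\nu(h)^{s-n/2}\,dh .
\]
If $F$ is $p$-adic, $\Phi_s(t^ih)-\Phi_s(0)$ vanishes for large $i$. If $F$ is
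archimedean, it is $O(t^i)$, hence $O(\nu(t)^{i/2})$. Indeed, $G$ is then
$\R^\times$, $\C^\times$, $\mathbb H^\times$ or $\GL_2(\R)$, so $\nu(t)$ is $t$
or $t^2$. Consequently
\[
J_\delta(\varphi,s)=\frac{B_s(\Phi_s(0))}{1-\omega(t)\nu(t)^{s+c}}
+\big(\text{a function holomorphic in }\Re s>-\tfrac12\big).
\]

\emph{The residue.} A real pole in this half-plane is simple and lies at $s=-c$.
It occurs for some $\varphi$ in our chart exactly when $c<\frac12$, $\omega(t)=1$
and $B_{-c}\neq0$. Under the first two conditions,
\[
B_{-c}(u)=\int_{H_X/t^\Z}\ell(\delta(h)u)\,\chi(h)^{-1}\,d^\times h,\qquad
\chi(h)=\nu(h)^{c+n/2}\,|h|_\fh^{-1}.
\]
So the forms $v\mapsto B_{-c}(v\otimes v')$ belong to $\Hom_{H_X}(\delta,\chi)$.

Suppose that $X$ is not balanced, say $H_X=\GL_p(\D)\times\GL_q(\D)$ with $p>q$.
The condition $c<\frac12$ reads $d(p-q)^2<k$. It forces $q\geq1$ and $k\geq3$, so
$F$ is $p$-adic. On $\GL_p(\D)$ we have $\chi=\nu^a$ with $a=c-d(p-q)/2<0$. Thus
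$B_{-c}=0$ by Lemma \ref{lem Fourier}, and there is no pole.

If $X$ is balanced, then $c=0$ and $\chi=1$. So a pole can occur only at $0$, and
only if $\delta$ is distinguished.

\emph{Non-vanishing.} Conversely, let $\delta$ be distinguished. Then $W$ is a
balanced $\CC$-module and $V\simeq W\oplus W$, so we may take $X\simeq W$ and
$H=H_X$. We have $\omega(t)=1$, and it remains to see that some matrix
coefficient has non-zero integral over $H/F^\times$.

Let $F$ be $p$-adic. Multiplying \eqref{eq shell} by $s^N$ and integrating over
$0<s\le1$, we find
\[
\int_\Omega\Xi(h)\,(1+|\log\nu(h)|)^{-N-1}\,d^\times h<\infty .
\]
As $|\log\nu|\ll1+\varsigma$ on $\Omega$, this gives \eqref{eq Zhang}, and
Zhang's theorem applies. Let $F$ be archimedean. Then either $H/F^\times$ is
compact, and the claim is clear, or $H$ is the diagonal torus of $\GL_2(\R)$. In
the second case, for a Kirillov function $\xi$ the integral of
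$\langle\delta(h)\xi,\xi\rangle$ is $|\int\xi(a)\,d^\times a|^2$, which is
non-zero for suitable $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm local}}
For $\pi=\delta[r]$, Proposition \ref{prop discrete} shows that $\Ord J_\pi(s)$
is $1$ if $\pi$ is distinguished and $0$ otherwise. The formula then follows from
\eqref{eq L discrete} and Proposition \ref{prop transfer}.

In general we write $\pi=\pi_1\times\pi_2$ and use induction. As $Q'\bs H'$ is
compact, \eqref{eq stages} gives the continuation. Let $\Lambda\neq0$ be the
tensor product of the leading coefficients of $J_{\pi_1}(s)$ and $J_{\pi_2}(s)$
at $0$. The linear form $f\mapsto\int_{Q'\bs H'}\Lambda(f(h))\,dh$ is non-zero on
$\Ind_{R'}^{G'}(I(\pi_1,0)\otimes I(\pi_2,0))$. To see this, take $f$ with
$\Lambda(f(1))=1$ and multiply it by a non-negative function on $R'\bs G'$
concentrated near the base point. By Lemma \ref{lem operator}, the leading
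coefficient of $A(s)$ is bijective. Therefore
\[
\Ord J_\pi(s)=\Ord J_{\pi_1}(s)+\Ord J_{\pi_2}(s)+\Ord L(2s,\Pi_2\times\Pi_1^\vartheta).
\]
Since $\inc$ is additive, \eqref{eq mult} completes the proof. \qed

\subsection{The group case}\label{ss group}
Here $\pi=\pi_1\otimes\pi_2$ with $\pi_i\in\CR$, both $L^\pm(s,\Pi)$ equal
$L(s,\Pi_1\times\Pi_2)$, and $J_\pi$ is defined as before. We have
$G'=H'\times H'$ and $P=P_1\times\overline P_1$, for two opposite parabolic
subgroups of $H'$ with common Levi subgroup $G$. Moreover
\[
I(\pi,s)=\Ind_{P_1}^{H'}(\sigma_s)\otimes\Ind_{\overline P_1}^{H'}(\sigma_s^\vee),
\qquad\sigma_s=\pi_1[s]\otimes\pi_2^\vee[-s].
\]
Integrating first over the unipotent radical of $\overline P_1$ gives
$J_\pi(\varphi_1\otimes\varphi_2,s)=\langle A(s)\varphi_1,\varphi_2\rangle$, where
$A(s)$ is the standard intertwining operator. So Theorem \ref{thm local} and
Proposition \ref{prop spherical}(2) also hold in this case, by Lemma
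\ref{lem operator} and the Gindikin-Karpelevich formula. Again
$\Ord\CL_*(s,\pi)=0$.

\section{Global theory: periods of truncated Eisenstein series}

Let $F$ be a number field and let $(G,H)$ come from a balanced $\CC$-module $W$.
Let $\pi$ be as in Theorem \ref{thm main}, with $\R_{>0}$ acting trivially. For a
reductive group $R$ containing the scalars, write $[R]=\R_{>0}R(F)\bs R(\A)$.

We use \S\ref{ss doubling}, and identify $V$ with $W\oplus W$ as a $\D$-module by
$w_1\otimes1+w_2\otimes j\mapsto(w_1,w_2j)$. Then $G'=\GL_2(\fg)$, the group $P$
is upper triangular, and $(a_1,a_2)\in M$ is the matrix
$\diag(a_1,\theta(a_2))$. Fix a good maximal compact subgroup $K'$ of $G'(\A)$,
and put
\[
\st(u\diag(m_1,m_2)\kappa)=\log\nu(m_1m_2^{-1}),\qquad u\in U(\A),\ \kappa\in K'.
\]
Let $\mathcal I$ be the space of $K'$-finite functions $\varphi$ on
$U(\A)M(F)\bs G'(\A)$ such that, for each $\kappa\in K'$, the function
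$\delta_P(m)^{-1/2}\varphi(m\kappa)$ of $m=\diag(m_1,m_2)$ lies in
$\pi\otimes\pi$. Put $\varphi_s=e^{s\st}\varphi$. Let $E(\varphi,s)$ be the
Eisenstein series, and $M(s):\mathcal I\to\mathcal I$ the intertwining operator
attached to $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Both
are holomorphic at $0$ \cite[IV.1.11]{MW95}. The global intertwining period is
\begin{equation}\label{eq global J}
J(\varphi,s)=\int_{G(\A)\bs H'(\A)}\int_{[G]}\varphi_s\big(\diag(g,\theta(g))h\big)\,dg\,dh .
\end{equation}

\begin{theorem}\label{thm global}
The integral $J(\varphi,s)$ converges absolutely for large $\Re s$ and continues
meromorphically to $\C$. It has at most a simple pole at $s=0$. The pole occurs
for some $\varphi$ if and only if $\pi$ is distinguished.
\end{theorem}

\subsection{The intertwining operator at zero}
For split groups the next lemma is due to Keys and Shahidi, and
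\cite[Corollary 5.4]{Bad} extends it to inner forms that are split at infinity.
We reduce the general case to the split one by a positivity argument in the
spirit of \cite{Ols}; compare \cite{Mat25} for supercuspidal representations. A
much more general local result is proved in \cite{AKMS}.

\begin{lemma}\label{lem sign}
$M(0)=-\mathrm{Id}$.
\end{lemma}

\begin{proof}
For $\Pi$ in place of $\pi$, this is \cite[Proposition 6.3]{KS}, since
$L(s,\Pi\times\Pi^\vee)$ has a simple pole at $1$. With $v$ running over the
places of $F'$, write
\[
M(s)=\frac{L(2s,\Pi\times\Pi^\vee)}{L(2s+1,\Pi\times\Pi^\vee)}\bigotimes_vN_v(s),\qquad
N_v(s)=\frac{L(2s+1,\Pi_v\times\Pi_v^\vee)}{L(2s,\Pi_v\times\Pi_v^\vee)}M_v(s).
\]
By Lemma \ref{lem operator} and the irreducibility of $\pi_v\times\pi_v$, the
operator $N_v(0)$ is a non-zero scalar $\rho(\pi_v)$, equal to $1$ for almost all
$v$. Let $\omega_v$ be the common central character of $\pi_v$ and $\Pi_v$. We
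claim that $\omega_v(-1)\rho(\pi_v)>0$. Applied to $\pi$ and to $\Pi$, the claim
shows that $M(0)$ is a negative scalar. This suffices, because $M(0)$ is unitary.

Take a unit vector $\xi\in\pi_v$ and $0\leq\Phi\in C_c^\infty(\fg_v)$ with
$\Phi(0)=1$. Let $\varphi$ be the section supported on the big cell with
$\varphi\big(w\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\big)=\Phi(x)\,\xi\otimes\xi$.
The identity
$\left(\begin{smallmatrix}1&0\\x^{-1}&1\end{smallmatrix}\right)
=\left(\begin{smallmatrix}-x&1\\0&x^{-1}\end{smallmatrix}\right)w
\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ gives
\[
\big\langle M_v(s)\varphi(w),\xi\otimes\xi\big\rangle
=\omega_v(-1)\int\Phi(x)\,|\langle\pi_v(x)\xi,\xi\rangle|^2\,\nu(x)^{2s}\,d^\times x .
\]
The $L$-factors are real on the real axis, so $\rho(\pi_v)$ is real. If $\pi_v$
is tempered, then for $s>0$ the integral converges and the $L$-factors are
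positive, which proves the claim. In general, multiply all the exponents $r_i$ of
$\pi_v$ by a parameter in $[0,1]$. These representations stay unitary and in
$\CR$. So $\rho$ stays real and non-zero along the path. It varies continuously,
by the factorization in the proof of Lemma \ref{lem operator}, and hence keeps
its sign.
\end{proof}

\subsection{Proof of Theorem \ref{thm global}}
The only non-zero constant term of $E(\varphi,s)$ along a proper standard
parabolic subgroup is $\varphi_s+(M(s)\varphi)_{-s}$, along $P$. So, for large
$T$ and large $\Re s$, Arthur's truncation is
\[
\Lambda^TE(g,\varphi,s)=\sum_{\gamma\in P(F)\bs G'(F)}f_s(\gamma g),\qquad
f_s=\varphi_s\,\mathbf 1_{\st\leq T}-(M(s)\varphi)_{-s}\,\mathbf 1_{\st>T}.
\]
The left hand side is rapidly decreasing, locally uniformly for $s$ away from the
poles of $E(\varphi,s)$ (\cite[Lemma 1.4]{Art80}, \cite[\S3]{Art82}). Its
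integral over $[H']$ is therefore meromorphic in $s$ and holomorphic at $0$.

\emph{Absolute convergence.} Let $\|\cdot\|$ be a height on $G'(\A)/\R_{>0}$ that
is invariant under inversion, and put $\|g\|_R=\inf_{\gamma\in R(F)}\|\gamma g\|$.
For large $N$, the sum $\sum_{\gamma\in G'(F)}\|\gamma\|^{-N}$ and the integral
$\int_{[H']}\|h\|_{G'}^{-N}dh$ are finite \cite[Proposition A.1.1]{BP21}. Cusp
forms decrease rapidly, and $f_s$ decays like $e^{(n/2-\Re s)|\st|}$ in the
direction of $\st$. So $f_s(g)\ll\|g\|_P^{-3N}$ for large $\Re s$. If
$\|g\|\leq2\|g\|_{G'}$, then $\|\gamma\|\ll\|\gamma g\|^2$, and we obtain
\[
\sum_{\gamma\in P(F)\bs G'(F)}|f_s(\gamma g)|\ll\sum_{\gamma\in G'(F)}\|\gamma g\|^{-3N}\ll\|g\|_{G'}^{-N}.
\]
We may thus unfold:
\[
\int_{[H']}\Lambda^TE(h,\varphi,s)\,dh=\sum_X\int_{\R_{>0}H'_X(F)\bs H'(\A)}f_s(\gamma h)\,dh .
\]
Here $X=\gamma^{-1}W$ runs over the $H'(F)$-orbits on the Grassmannian, and
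$H'_X$ is the stabilizer of $X$. There are three kinds of orbits, according to
the $\CC$-module $Y=X\cap Xj$.

\emph{The open orbit: $Y=0$.} Take $\gamma=1$. If $h=p\kappa\in H'(\A)$, with
$p\in P(\A)$ and $\kappa\in K'$, then $1=a_2y(\kappa)a_1^{-1}$ by \eqref{eq y}.
So $e^{\st(h)}=\nu(y(\kappa))$ is bounded above. For large $T$ we therefore have
$f_s=\varphi_s$ on $H'(\A)$, and this orbit contributes $J(\varphi,s)$.

\emph{The orbits with $0\neq Y\neq X$.} The normal subgroup
$N_Y=1+\Hom_\CC(V/Y,Y)$ of $H'_X$ acts trivially on $V/X$. Since
$(X/Y)\otimes_\D\CC$ embeds in $V/Y$ and $\CC$ is semisimple, $N_Y$ maps onto
$1+\Hom_\D(X/Y,Y)$. This is the unipotent radical of a proper parabolic subgroup
of $\GL_\D(X)$. By cuspidality the integral over $N_Y(F)\bs N_Y(\A)$ vanishes,
and these orbits contribute nothing.

\emph{The closed orbits: $Y=X$.} These correspond to the isomorphism classes of
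$k$-dimensional submodules. There are finitely many, and exactly one is balanced.
The group $H'_X$ is parabolic in $H'$, with Levi subgroup
$L_X=\GL_\CC(X)\times\GL_\CC(X')$ and with unipotent radical inside
$\gamma^{-1}U\gamma$. Let $a(t)$ act trivially on $X'$, and on $X$ by the element
of $\R_{>0}$ with $\nu=e^t$. By \eqref{eq dim},
\[
\delta_P^{1/2}(\gamma a(t)\gamma^{-1})\,\delta_{H'_X}(a(t))^{-1}=e^{c_Xt}.
\]
By the Iwasawa decomposition of $H'(\A)$, a function $\beta(\st)\varphi$
therefore contributes $Z_X(\varphi)\int_\R\beta(t)e^{c_Xt}\,dt$, where
\[
Z_X(\varphi)=\int_{K_{H'}}\int_{L_X(F)\bs L_X(\A)^1}
\varphi_{-c_X}(\gamma l\kappa)\,\delta_{H'_X}(l)^{-1}\,dl\,d\kappa .
\]
Here $K_{H'}$ is a good maximal compact subgroup of $H'(\A)$, and $L_X(\A)^1$ is
defined by $\nu=1$ on both $X$ and $X'$.

Summing up, we obtain the Maass-Selberg relation
\[
\int_{[H']}\Lambda^TE(h,\varphi,s)\,dh=J(\varphi,s)+\sum_{X\text{ closed}}
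\Big(\frac{e^{(c_X+s)T}}{c_X+s}Z_X(\varphi)+\frac{e^{(c_X-s)T}}{c_X-s}Z_X(M(s)\varphi)\Big).
\]
It gives the continuation of $J$. The terms with $c_X>0$ are holomorphic at $0$.
By Lemma \ref{lem sign},
\[
\lim_{s\to0}sJ(\varphi,s)=-2Z_X(\varphi),\qquad X\text{ balanced}.
\]

For this $X$, choose $\gamma$ so that it maps $X$ and $X'$ $\CC$-linearly onto
the two summands of $W\oplus W$. Then $\gamma L_X\gamma^{-1}=H\times H$, and
$\delta_{H'_X}$ is trivial on $L_X(\A)^1$ by Lemma \ref{lem chart}. The inner
integral $z_\varphi(\kappa)$ in $Z_X(\varphi)$ is thus $\CP_H\otimes\CP_H$,
applied to a form in $\pi\otimes\pi$. So $Z_X=0$ if $\pi$ is not distinguished.

If $\pi$ is distinguished, choose $\varphi$ with $z_\varphi(1)\neq0$. The
function $z_\varphi$ is continuous on the compact space
$(H'_X(\A)\cap K_{H'})\bs K_{H'}$, which $\kappa\mapsto\gamma\kappa$ embeds in
$P(\A)\bs G'(\A)$. Let $b$ be a $K'$-finite function on the latter space such
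that $b(\gamma\kappa)$ is uniformly close to $\overline{z_\varphi(\kappa)}$. Then
$b\varphi\in\mathcal I$ and
$Z_X(b\varphi)=\int b(\gamma\kappa)z_\varphi(\kappa)\,d\kappa\neq0$. \qed

\section{Proof of the local-global principle and of its consequences}

\begin{proof}[Proof of Theorem \ref{thm main}]
Each of the three conditions implies that $\R_{>0}$ acts trivially on $\pi$. For
(3), this follows from the relation $\Pi^\vartheta\simeq\Pi^\vee$ of Lemma
\ref{lem global L}. We assume this from now on, so $\pi$ is unitary. By strong
multiplicity one, $\pi^\theta\simeq\pi^\vee$ if and only if
$\Pi^\vartheta\simeq\Pi^\vee$.

Suppose that $\pi^\theta\not\simeq\pi^\vee$. Then the inner integral in
\eqref{eq global J} vanishes, so $\pi$ is not distinguished by Theorem
\ref{thm global}. Also, $\CL(s,\pi)$ has no pole at $0$ by Lemma
\ref{lem global L}. All three conditions fail.

Suppose that $\pi^\theta\simeq\pi^\vee$. In the coordinates $(a_1,a_2)$ on $M$,
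the inducing representation is then $\pi\otimes\pi^\vee$. By multiplicity one,
the inner integral in \eqref{eq global J} is the Petersson pairing, which is the
product of the local pairings $\ell$. Let $\varphi=\otimes\varphi_v$, and let $S$
be any sufficiently large finite set of places. Proposition
\ref{prop spherical}(2) and \S\ref{ss group} give
\[
J(\varphi,s)=\frac{\CL^S(s,\pi)}{\CL_*^S(s,\pi)}\prod_{v\in S}J_{\pi_v}(\varphi_v,s).
\]
We have $\Ord\CL_*(s,\pi_v)=0$ for all $v$. For $v\notin S$ we have
$\inc(\pi_v)=0$, because the data are unramified and $\pi_v$ is induced from
characters. So Theorem \ref{thm local} yields
\[
\Ord J(s)=\Ord\CL(s,\pi)-\Ord\CL_*(s,\pi)-\sum_v\inc(\pi_v).
\]
By Theorem \ref{thm global}, the left hand side equals $1$ exactly when (1)
holds. By Lemma \ref{lem global L}, the right hand side equals $1$ exactly when
(3) holds, and the pole of $\CL(s,\pi)$ is then simple. A distinguished
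representation is locally distinguished, so (1) and (3) together imply (2).
Finally, (2) implies (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
The function $L^+(s,\Pi)$ has the same order at $0$ and at $1$, and this order is
at most one. The standard $L$-functions in $\CL(s,\pi)$ are entire. So parts (1)
and (2) restate Theorem \ref{thm main}. For the Galois and linear pairs with
$D=F$, every cuspidal representation is compatible by definition. Applying parts
(1) and (2) to $\Pi$ and to $\Pi\otimes\eta$ gives part (4) and the first
assertion of part (3). If $D$ has odd degree, then so do all its local division
algebras, and $\pi$ is compatible by Proposition \ref{prop transfer}.
\end{proof}

\begin{thebibliography}{ALMSY}

\bibitem[AKT]{AKT} U. K. Anandavardhanan, A. C. Kable and R. Tandon,
\emph{Distinguished representations and poles of twisted tensor $L$-functions},
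Proc. Amer. Math. Soc. 132 (2004).

\bibitem[ALMSY]{ALMSY} U. K. Anandavardhanan, H. Lu, N. Matringe, V. S\'echerre
and C. Yang, \emph{The sign of linear periods}, arXiv:2402.12106.

\bibitem[Art80]{Art80} J. Arthur, \emph{A trace formula for reductive groups II:
applications of a truncation operator}, Compositio Math. 40 (1980).

\bibitem[Art82]{Art82} J. Arthur, \emph{On the inner product of truncated
Eisenstein series}, Duke Math. J. 49 (1982).

\bibitem[AC]{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and
the advanced theory of the trace formula}, Ann. of Math. Stud. 120, 1989.

\bibitem[AGR]{AGR} A. Ash, D. Ginzburg and S. Rallis, \emph{Vanishing periods of
cusp forms over modular symbols}, Math. Ann. 296 (1993).

\bibitem[AKMS]{AKMS} H. Atobe, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{The
local intertwining relation for inner forms of $\GL_N$}, arXiv:2611.31683.

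\bibitem[Bad]{Bad} A. I. Badulescu, \emph{Global Jacquet-Langlands
correspondence, multiplicity one and classification of automorphic
representations}, with an appendix by N. Grbac, Invent. Math. 172 (2008).

\bibitem[BR]{BR} A. I. Badulescu and D. Renard, \emph{Unitary dual of $\GL(n)$ at
archimedean places and global Jacquet-Langlands correspondence}, Compos. Math.
146 (2010).

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of
the group $\GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math.
Surveys 31 (1976).

\bibitem[BP18]{BP} R. Beuzart-Plessis, \emph{On distinguished square-integrable
representations for Galois pairs and a conjecture of Prasad}, Invent. Math. 214
(2018).

\bibitem[BP21]{BP21} R. Beuzart-Plessis, \emph{Comparison of local relative
characters and the Ichino-Ikeda conjecture for unitary groups}, J. Inst. Math.
Jussieu 20 (2021).

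\bibitem[BPW]{BPW} R. Beuzart-Plessis and C. Wan, \emph{A local trace formula for
the generalized Shalika model}, Duke Math. J. 168 (2019).

\bibitem[BrD]{BrD} J.-L. Brylinski and P. Delorme, \emph{Vecteurs distributions
$H$-invariants pour les s\'eries principales g\'en\'eralis\'ees d'espaces
sym\'etriques r\'eductifs et prolongement m\'eromorphe d'int\'egrales
d'Eisenstein}, Invent. Math. 109 (1992).

\bibitem[Cas]{Cas} W. Casselman, \emph{Introduction to the theory of admissible
representations of $p$-adic reductive groups}, notes, 1995. See also D. Renard,
\emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours
Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\bibitem[CM]{CM} F. Chen and N. Matringe, \emph{The algebraic theory of
non-archimedean intertwining periods}, arXiv:2610.17783.

\bibitem[Fli]{Fli} Y. Flicker, \emph{Twisted tensors and Euler products}, Bull.
Soc. Math. France 116 (1988).

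\bibitem[FH]{FH} Y. Flicker and J. Hakim, \emph{Quaternionic distinguished
representations}, Amer. J. Math. 116 (1994).

\bibitem[FZ]{FZ} Y. Flicker and D. Zinoviev, \emph{On poles of twisted tensor
$L$-functions}, Proc. Japan Acad. Ser. A 71 (1995).

\bibitem[FJ]{FJ} S. Friedberg and H. Jacquet, \emph{Linear periods}, J. Reine
Angew. Math. 443 (1993).

\bibitem[GJ]{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple
algebras}, Lecture Notes in Math. 260, 1972.

\bibitem[Guo]{Guo} J. Guo, \emph{On a generalization of a result of Waldspurger},
Canad. J. Math. 48 (1996).

\bibitem[Hen]{Hen} G. Henniart, \emph{Correspondance de Langlands et fonctions
$L$ des carr\'es ext\'erieur et sym\'etrique}, Int. Math. Res. Not. (2010).

\bibitem[JLai]{JLai} H. Jacquet and K. F. Lai, \emph{A relative trace formula},
Compositio Math. 54 (1985).

\bibitem[JLR]{JLR} H. Jacquet, E. Lapid and J. Rogawski, \emph{Periods of
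automorphic forms}, J. Amer. Math. Soc. 12 (1999).

\bibitem[JPSS]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika,
\emph{Rankin-Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem[JR]{JR} H. Jacquet and S. Rallis, \emph{Symplectic periods}, J. Reine
Angew. Math. 423 (1992).

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the
classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

\bibitem[KS]{KS} C. D. Keys and F. Shahidi, \emph{Artin $L$-functions and
normalization of intertwining operators}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).

\bibitem[Mat14]{Mat} N. Matringe, \emph{Linear and Shalika local periods for the
mirabolic group, and some consequences}, J. Number Theory 138 (2014).

\bibitem[Mat25]{Mat25} N. Matringe, \emph{Cuspidal distinction via intertwining
periods}, arXiv:2512.19831.

\bibitem[MOY]{MOY} N. Matringe, O. Offen and C. Yang, \emph{Intertwining periods,
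$L$-functions and local-global principles for distinction of automorphic
representations}, arXiv:2509.00441.

\bibitem[MW89]{MW89} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre
r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[MW95]{MW95} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral
decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, 1995.

\bibitem[Ols]{Ols} G. I. Ol'shanskii, \emph{Intertwining operators and
complementary series in the class of representations induced from parabolic
subgroups of the general linear group over a locally compact division algebra},
Math. USSR-Sb. 22 (1974).

\bibitem[Sha81]{Sha81} F. Shahidi, \emph{On certain $L$-functions}, Amer. J.
Math. 103 (1981).

\bibitem[Sha90]{Sha90} F. Shahidi, \emph{A proof of Langlands' conjecture on
Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132
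(1990).

\bibitem[SX]{SX} M. Suzuki and H. Xue, \emph{Linear intertwining periods and
epsilon dichotomy for linear models}, Math. Ann. 388 (2024).

\bibitem[Tad]{Tad} M. Tadi\'c, \emph{Induced representations of $\GL(n,A)$ for
$p$-adic division algebras $A$}, J. Reine Angew. Math. 405 (1990).

\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{Sur les valeurs de certaines
fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54
(1985).

\bibitem[Xue]{Xue} H. Xue, \emph{Epsilon dichotomy for linear models}, Algebra
Number Theory 15 (2021).

\bibitem[Zha]{Zha} C. Zhang, \emph{Local periods for discrete series
representations}, J. Funct. Anal. 271 (2016).

\end{thebibliography}

\end{document}
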